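\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathrel{\mathsf E}}
\newcommand{\Eo}{\mathrel{\mathsf E_0}}
\newcommand{\oE}{\mathrel{\overline{\mathsf E}}}
\newcommand{\R}{\mathrel{\mathsf R}}
\newcommand{\cD}{\mathcal D}
\newcommand{\dP}{\mathbb P}
\newcommand{\dX}{\mathbb X}
\newcommand{\dT}{\mathbb T}
\newcommand{\gM}{\mathfrak M}
\newcommand{\rL}{\mathrm L}
\newcommand{\rV}{\mathrm V}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\we}{{}^\frown}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\om}{\omega}
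\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\vpi}{\varphi}
\newcommand{\sq}{\subseteq}

\begin{document}

\title{An Ulm-type dichotomy for analytic equivalence relations
from the covering lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show in $\ZFC$ that a $\mathbf\Sigma^1_1$ equivalence relation which
does not continuously embed $\Eo$ is reducible to equality on
$2^{<\om_1}$ by a real--ordinal definable map. The map is
$\mathbf\Delta_1$ over $\HC$ in one fixed subset of $\om_1$. This subset
can be replaced by a real if every countable subset of $\om_2$ is
constructible from a real, for instance if $\om_2=\om_2^{\rL}$. In all such
universes the Hjorth--Kechris dichotomy therefore holds in its exact
form, with neither sharps nor any genericity assumption.
\end{abstract}

\section*{Introduction}

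Our aim is to establish the following two theorems.

\begin{theorem}[$\ZFC$]\label{main}
There is a real--ordinal definable set $A\sq\om_1$ such that every
$\mathbf\Sigma^1_1$ equivalence relation $\E$ on the reals satisfies at
least one of the following:
\begin{itemize}
\item[$(\mathrm I_A)$] $\E$ is reducible to equality on $2^{<\om_1}$ by a
map which is $\Delta_1$ in the structure $\ang{\HC;\in,A}$, with a real
parameter;
\item[$(\mathrm{II})$] $\Eo$ embeds continuously into $\E$.
\end{itemize}
\end{theorem}

Let (I) be $(\mathrm I_A)$ without the predicate $A$. It says that the
reduction is $\mathbf\Delta_1^{\HC}$, that is, $\mathbf\Delta^1_2$ in the
codes. The \emph{Hjorth--Kechris dichotomy} is the assertion that every
$\mathbf\Sigma^1_1$ equivalence relation satisfies (I) or (II).

\begin{theorem}\label{exact}
Each of the following implies the Hjorth--Kechris dichotomy:
\begin{itemize}
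\item[\rm(a)] every countable subset of $\om_2$ is constructible from a
real;
\item[\rm(b)] for some real $z$, the least cardinal of $\rL[z]$ above
$\om_1$ is $\om_2$ (as is the case when $\om_2^{\rL}=\om_2$);
\item[\rm(c)] $\om_1^{\rL[S]}<\om_1$ for every countable $S\sq\om_2$;
\item[\rm(d)] the universe is a set generic extension of a model $W$ of
$\ZFC$ in which some real has no sharp, and either {\rm(a)} holds in $W$
or $\om_1^W$ is countable.
\end{itemize}
\end{theorem}

\subsection*{Remarks on the theorems}

Reals are points of $\cD=2^\om$, $\Eo$ is eventual equality on $\cD$,
and $\HC$ is the set of hereditarily countable sets. A \emph{reduction}
of $\E$ to equality is a map $U$ with $x\E y\iff U(x)=U(y)$. An
\emph{embedding} of $\Eo$ into $\E$ is an injection $\vartheta$ with
$c\Eo c'\iff\vartheta(c)\E\vartheta(c')$. The two alternatives can hold
together, for example in $\rL$.

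Harrington, Kechris, and Louveau \cite{hkl} showed that $\Eo$ is the only
obstruction to classifying a Borel equivalence relation by real
invariants. For analytic relations one needs longer invariants, like
those of Ulm for abelian $p$-groups. Hjorth and Kechris \cite{hk} proved
that \emph{if every real has a sharp, then every $\mathbf\Sigma^1_1$
equivalence relation satisfies {\rm(I)} or {\rm(II)}}. In $\ZFC$ they
obtained this for relations with Borel classes, while for arbitrary
analytic relations they obtained uncountable invariants, in $2^{\om_1}$
(see also \cite{klin}). Friedman and Velickovic \cite{fv} weakened sharps
to a hypothesis on weakly compact cardinals. Kanovei \cite{k95,k98} proved
the dichotomy when all reals are set generic over a single $\rL[z]$, and
named its provability in $\ZFC$, asked in \cite{hk}, as the principal
open problem.

These results leave out the universes which lack large cardinals but are
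not generic over any $\rL[z]$. We use the \emph{absence} of a sharp as a
positive hypothesis, through Jensen's covering lemma. This gives countable
definable invariants outright in $\ZFC$. It also gives the exact dichotomy
in every universe with the same $\om_2$ as $\rL$, whether its reals come
from set forcing, class forcing, or no forcing at all. Kanovei's theorem
follows from the same argument (Remark~\ref{kan}).

We do not decide whether $A$ can be replaced by a real in $\ZFC$ alone.
The proof shows that a counterexample would need a real without a sharp,
together with a \emph{countable} set $S\sq\om_2$ which is not
constructible from any real and satisfies $\om_1^{\rL[S]}=\om_1$. Even
then, any set forcing that collapses $\om_1$ restores the dichotomy.

\subsection*{How the proof is organized}

Section~\ref{app} introduces the main notion, that of a \emph{descent}: a
sequence of partial elementary maps between sets of ordinals whose direct
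limit is illfounded. It then reduces both theorems to two statements
about descents.

Section~\ref{sep} shows that if (II) fails then invariant sets separate
inequivalent points. This is the argument of \cite{hkl}, and versions for
non-Borel relations are known \cite{hk,klin}; we include a proof of the
form we need. Section~\ref{cla} uses it to attach to each class, for each
infinite ordinal $\al$, a forcing term for a real which belongs to the
class ``up to rank $\al$''. A descent lets us take $\al$ illfounded, and
then the real truly belongs to the class. The use of illfounded ordinals
here comes from \cite{h,hk,fv}, and the use of forcing terms as invariants
from \cite{hk,k95}.

The new point is in Section~\ref{cov}: if some real has no sharp, then
\emph{one} descent serves \emph{all} reals, and it is coded by a countable
subset of $\om_2$.

\section{Approach to the main theorems}\label{app}

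\subsection{Terms and absoluteness}

The empty sequence is denoted by $\Lambda$. If $P$ is a forcing notion, a
\emph{$P$-term} is a set $\tau\sq P\times\om\times2$ such that, for each
$n$, the two sets $\{p:\ang{p,n,i}\in\tau\}$, $i=0,1$, are open and
disjoint and have dense union. For a generic $G\sq P$ it defines a real
$\tau[G]$, where $\tau[G](n)=i$ iff $\ang{p,n,i}\in\tau$ for some
$p\in G$. Every real of the extension has this form. In forced formulas
we write $\tau$ for the name of $\tau[G]$.

$\ZFC^-$ is $\ZFC$ without Power Set, with Collection. We call a formula
\emph{absolute} if, provably in $\ZFC$, every transitive model of
$\ZFC^-$ containing its parameters evaluates it correctly. By Mostowski's
theorem $\Sigma^1_1$ formulas are absolute. An absolute formula defines
a $\Delta_1$ relation on $\HC$, since each element of $\HC$ lies in a
countable transitive model of $\ZFC^-$.

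\begin{lemma}\label{abs}
If $\Phi$ is absolute, then so is ``$p$ forces $\Phi$ in $P$''.
\end{lemma}

\begin{proof}
Let $M$ be a transitive model of $\ZFC^-$ containing $P$ and the names
involved. If $G$ is generic over $\rV$, then it is generic over $M$, and
$M[G]$ and $\rV[G]$ agree about $\Phi$. So a condition forcing $\Phi$, or
$\neg\Phi$, over $M$ does the same over $\rV$. Finally, a condition which
does not force $\Phi$ over $M$ has an extension forcing $\neg\Phi$ over
$M$.
\end{proof}

\subsection{Descents}

\begin{definition}
A \emph{descent} for a real $a$ is a system
$d=\ang{\la,\beta,\ang{Z_n,\sg_n}_{n\in\om}}$ such that $\la$ is an
uncountable regular cardinal in $\rL[a]$, $\om\le\beta<\la$, and for every
$n$:
\begin{itemize}
\item[(d1)] $\beta\in Z_n\sq\la$, $\ \sg_n:Z_n\to Z_{n+1}$, and
$\sg_n(\beta)>\beta$;
\item[(d2)] for every $\in$-formula $\Phi$ and all
$\xi_1,\dots,\xi_k\in Z_n$,
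\[
\rL_\la[a]\models\ \Phi(a,\xi_1,\dots,\xi_k)\leftrightarrow
\Phi(a,\sg_n(\xi_1),\dots,\sg_n(\xi_k));
\]
\item[(d3)] every ordinal $\xi<\la$ definable in $\rL_\la[a]$ from $a$ and
elements of $\ran\sg_n$ belongs to $Z_{n+1}$.
\end{itemize}
\end{definition}

A descent consists of ordinals only; it need not carry the information
to construct $a$. The following two theorems are proved in
Sections~\ref{sep}--\ref{cla} and in Section~\ref{cov}, respectively.

\begin{theorem}\label{class}
Let $A\sq\om_1$, and suppose that every real has a descent in $\rL[A]$.
Then every $\mathbf\Sigma^1_1$ equivalence relation satisfies
$(\mathrm I_A)$ or $(\mathrm{II})$.
\end{theorem}

\begin{theorem}\label{exist}
Let $z_0$ be a real without a sharp, and $Q$ a forcing notion. There are
a system $d$, a countable set $S\sq\om_2$, and a set
$A\sq\om_1^{\rL[S]}$, all ordinal definable from $z_0$ and $Q$, such that
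$d\in\rL[S]=\rL[A]$ and $Q$ forces that $d$ is a descent for every real.
\end{theorem}

\subsection{Derivation of Theorems \ref{main} and \ref{exact}}

If every real has a sharp, both theorems follow from the theorem of
Hjorth and Kechris quoted above, with $A=\emptyset$. So let $z_0$ be a
real without a sharp, and take $d,S,A$ from Theorem~\ref{exist} with $Q$
trivial. Theorem~\ref{main} is now immediate from Theorem~\ref{class}.

For Theorem~\ref{exact} it suffices to find a real $r$ such that every
real has a descent in $\rL[r]$. Indeed we can then apply
Theorem~\ref{class} to $r$, viewed as a subset of $\om$. Recall that every
bounded subset of $\om_1$ is constructible from a real.

In case (a) we have $d\in\rL[S]\sq\rL[r]$ for some real $r$. Next, (b)
implies (a): a countable subset of $\om_2$ is included in some
$\gamma<\om_2$, and an injection $\gamma\to\om_1$ in $\rL[z]$ turns it
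into a bounded subset of $\om_1$. In case (c) the set $A$ is bounded in
$\om_1$.

In case (d), apply Theorem~\ref{exist} in $W$ to the forcing which
produces the universe. The resulting $d$ is a descent for all reals of
the universe. Either $S$ is constructible from a real of $W$, or
$A\sq\om_1^W$ is bounded in $\om_1$. \qed

\begin{remark}\label{kan}
Suppose, as in \cite{k95}, that each real $a$ lies in a (possibly
virtual) generic extension of $\rL[z_0]$ by some $Q_a\in\rL[z_0]$.
Theorem~\ref{exist}, applied inside $\rL[z_0]$ to $Q_a$, gives a descent
for $a$ in $\rL[z_0]$. So Theorem~\ref{class} yields the dichotomy in this
case too.
\end{remark}

\section{Separation by invariant sets}\label{sep}

Let $a$ be a real and $\E$ a $\Sigma^1_1[a]$ equivalence relation. We
write $[X]_{\E}$ for the saturation of $X$. Put $x\oE^a y$ iff $x$ and $y$
belong to the same $\E$-invariant $\Delta^1_1[a]$ sets. This is an
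equivalence relation which includes $\E$.

\begin{proposition}\label{sepa}
If some $\Sigma^1_1[a]$ set $\mathsf R\sq\cD^2$ is disjoint from $\E$ but
meets $\oE^a$, then $\Eo$ embeds continuously into $\E$.
\end{proposition}

The proof occupies this section. We suppress the parameter $a$.

\subsection{The forcing}

We need two facts about $\oE$, both as in \cite{hkl}.
\begin{itemize}
\item[(s1)] $\oE$ is $\Sigma^1_1$, uniformly in the parameter.
\item[(s2)] If $X,Y$ are $\Sigma^1_1$ and $X\times Y$ meets $\oE$, then
$X\times Y$ meets $\E$.
\end{itemize}
For (s1), in the standard coding of $\Delta^1_1$ sets by integers, ``$e$
codes an invariant set containing $x$ but not $y$'' is $\Pi^1_1$. For
(s2), suppose that $X\times Y$ misses $\E$. Uniform $\Sigma^1_1$
separation gives a $\Delta^1_1$ sequence of sets $B_n$, disjoint from
$[Y]_{\E}$, with $X\sq B_0$ and $[B_n]_{\E}\sq B_{n+1}$. Their union is an
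invariant $\Delta^1_1$ set which separates $X$ from $Y$.

Replacing $\mathsf R$ by its saturation, we may assume that it is
$\E$-invariant in each coordinate. The set
\[
H=\{x:\exists y\,(x\oE y\ \&\ x\R y)\}
\]
is $\Sigma^1_1$ and nonempty. For $k=1,2$ let $\dX_k$ be the
Gandy--Harrington forcing, which consists of the nonempty $\Sigma^1_1$
subsets of $\cD^k$. Let $\dP$ consist of the pairs $\ang{X,Y}$ of
$\Sigma^1_1$ subsets of $H$ such that $X\times Y$ meets $\E$. Smaller sets
are stronger conditions.

Fix a countable (hence transitive) $\gM\prec\HC$ containing the parameter.
When $\Sigma^1_1$ sets are identified with their indices, these forcings
belong to $\gM$. A decreasing sequence of conditions is \emph{generic} if
it enters every dense open set in $\gM$. We use the basic property of
Gandy--Harrington forcing (see \cite[Chapter 2]{kbook}): a generic
sequence in $\dX_k$ has diameters tending to $0$, and its intersection is
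a singleton.

If $\ang{X,Y}\in\dP$, then $\ang{X',Y}\in\dP$ for every nonempty
$\Sigma^1_1$ set $X'\sq X\cap[Y]_{\E}$, and symmetrically. Hence both
coordinates of a generic sequence in $\dP$ are generic in $\dX_1$. We call
the resulting pair of points a \emph{generic pair}.

\begin{lemma}\label{ineq}
No generic pair belongs to $\E$.
\end{lemma}

\begin{proof}
Otherwise, by the forcing theorem and absoluteness, there is a condition
$\ang{X,Y}\in\dP$ such that every generic sequence below it gives a pair
in $\E$. We may assume that $X\sq[Y]_{\E}$. Consider the $\Sigma^1_1$ set
\[
K=\{\ang{x_0,x_1}\in X^2:x_0\oE x_1\ \&\ x_0\R x_1\}.
\]

\emph{The set $K$ is nonempty.} Let
$B=\{y:\exists x\in X\,(x\oE y\ \&\ x\R y)\}$. Since
$\emptyset\ne X\sq H$, the set $X\times B$ meets $\oE$. By (s2) there are
$x_1\in X$ and $y\in B$ with $x_1\E y$. If $x_0\in X$ witnesses $y\in B$,
then $\ang{x_0,x_1}\in K$ by invariance.

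Let $\dT$ consist of the pairs $\ang{K',Y'}$ of $\Sigma^1_1$ sets
$K'\sq K$, $Y'\sq Y$ such that $x_0\oE y$ for some $\ang{x_0,x_1}\in K'$
and $y\in Y'$. Then $\ang{K,Y}\in\dT$. Let $\ang{K',Y'}\in\dT$ and
$i\in\{0,1\}$. By (s2), $\ang{\pr_iK',Y'}\in\dP$. If $\ang{X'',Y''}$ is a
stronger condition of $\dP$, then
\[
\ang{\{\ang{x_0,x_1}\in K':x_i\in X''\},\,Y''}\in\dT .
\]
Also $\ang{K'',Y'}\in\dT$ for every nonempty $\Sigma^1_1$ subset $K''$ of
the nonempty $\Sigma^1_1$ set
$\{\ang{x_0,x_1}\in K':\exists y\in Y'\,(x_0\oE y)\}$.

It follows that a generic sequence $\ang{K_n,Y_n}$ in $\dT$ yields a
generic sequence $K_n$ in $\dX_2$ and two generic sequences
$\ang{\pr_iK_n,Y_n}$ in $\dP$ below $\ang{X,Y}$. Let $\ang{x_0,x_1}$ be
the point of $\bigcap_nK_n$ and $y$ the point of $\bigcap_nY_n$. Then
$x_0\E y$ and $x_1\E y$ by the choice of $\ang{X,Y}$. But $x_0\R x_1$, and
$\mathsf R$ is disjoint from $\E$, a contradiction.
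\end{proof}

\subsection{The embedding}

Choose decreasing sequences of dense open sets $D_n\sq\dP$ and
$D'_n\sq\dX_2$ such that each dense open subset of $\dP$ (of $\dX_2$) in
$\gM$ includes some $D_n$ (some $D'_n$). The two points of a generic pair
are distinct by Lemma~\ref{ineq}, so we may assume that
$X\cap Y=\emptyset$ whenever $\ang{X,Y}\in D_0$.

We construct nonempty $\Sigma^1_1$ sets $C_n$ of tuples
$\ang{x_u:u\in2^n}$, each tuple consisting of pairwise $\E$-equivalent
points of $H$. For $u,v\in2^n$, let $X_u\sq\cD$ and $X_{uv}\sq\cD^2$ be
the images of $C_n$ under the maps which send a tuple to $x_u$ and to
$\ang{x_u,x_v}$. We require:
\begin{itemize}
\item[(i)] if $\ang{x_v:v\in2^{n+1}}\in C_{n+1}$ and $i<2$, then its
\emph{$i$-th half} $\ang{x_{u\we i}:u\in2^n}$ belongs to $C_n$;
\item[(ii)] $\ang{X_{u\we i},X_{v\we(1-i)}}\in D_n$ for $u,v\in2^n$ and
$i<2$;
\item[(iii)] $X_{uv}\in D'_n$ for $u,v\in2^{n+1}$.
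\end{itemize}

Put $C_0=H$. Given $C_n$, call two $\Sigma^1_1$ sets $C^0,C^1\sq C_n$
\emph{linked} if a tuple in $C^0$ and a tuple in $C^1$ lie in the same
$\E$-class. Start with $C^0=C^1=C_n$ and treat the triples $u,v,i$ of (ii)
in turn. The pair $\ang{\pr_uC^i,\pr_vC^{1-i}}$ belongs to $\dP$.
Strengthen it to a pair in $D_n$, and restrict the $u$-th coordinate of
$C^i$ and the $v$-th coordinate of $C^{1-i}$ accordingly. The two sets
stay linked.

When this is done, take all tuples of pairwise equivalent points, indexed
by $2^{n+1}$, whose halves lie in $C^0$ and $C^1$ respectively. This set
is $\Sigma^1_1$ and nonempty. Shrink it finitely many times to meet (iii),
and let $C_{n+1}$ be the result. The pairs in (ii) still belong to $\dP$,
hence to the open set $D_n$.

For $c\in\cD$ the sequence $X_{c\res n,\,c\res n}$ is generic in $\dX_2$.
So the sets $X_{c\res n}$ have vanishing diameters and exactly one common
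point $\vartheta(c)$, and the map $\vartheta$ is continuous. It is
injective by (ii) and the choice of $D_0$.

If $c$ and $c'$ agree from $m$ on, then the sets $X_{c\res n,\,c'\res n}$,
$n\ge m$, form a generic sequence of subsets of $\E$, by (i) and (iii).
Their common point must be $\ang{\vartheta(c),\vartheta(c')}$, so
$\vartheta(c)\E\vartheta(c')$. If $c$ and $c'$ differ infinitely often,
then $\ang{\vartheta(c),\vartheta(c')}$ is a generic pair by (ii), so it
is not in $\E$. This proves Proposition~\ref{sepa}. \qed

\section{Classification from descents}\label{cla}

Here we prove Theorem~\ref{class}. Fix a $\Sigma^1_1[z]$ equivalence
relation $\E$ for which (II) fails. Fix also a tree $T$ on
$2\times2\times\om$, recursive in $z$, such that $x\E y$ iff the tree
\[
T_{xy}=\{s\in\om^{<\om}:\ang{x\res|s|,\,y\res|s|,\,s}\in T\}
\]
has an infinite branch. Define the relation $\rho_{xy}(s)\ge\xi$ (``$s$
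has rank at least $\xi$'') by induction on $\xi$: it holds iff
$s\in T_{xy}$ and for each $\eta<\xi$ there is $k$ with
$\rho_{xy}(s\we k)\ge\eta$. This relation is absolute.

\subsection{The invariants}

For $w\sq\om^2$ let $\mathsf R_w$ be the set of pairs $\ang{x,y}$ for
which there is a map $h:T_{xy}\to\om$ with $\ang{h(t),h(s)}\in w$
whenever $s\subsetneq t$ are in $T_{xy}$. This set is $\Sigma^1_1[z,w]$,
and it misses $\E$ if $w$ is wellfounded. Proposition~\ref{sepa} gives:
\begin{itemize}
\item[$(*)$] $\E$ is an equivalence relation, and $\mathsf R_w$ is
disjoint from $\oE^{z,w}$ for every wellfounded $w\sq\om^2$.
\end{itemize}
By (s1), the statement $(*)$ is $\Pi^1_2[z]$. By Shoenfield's theorem it
remains true in all set generic extensions of the universe.

Let $\al$ be an infinite ordinal. The forcing $\al^{<\om}$ adjoins a map
$g$ from $\om$ onto $\al$. Put $w_g=\{\ang{m,n}:g(m)<g(n)\}$. Then
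$\ang{x,y}\notin\mathsf R_{w_g}$ iff $\rho_{xy}(\Lambda)\ge\al$. Let
$W_e^{z,w}$, $e\in\om$, be the standard enumeration of the
$\Sigma^1_1[z,w]$ sets of reals. Define
\[
\vpi_x^\al=\bigl\{\ang{p,e}\in\al^{<\om}\times\om:\
p\text{ forces }x\in[W_e^{z,w_{\dot g}}]_{\E}\bigr\}.
\]
Let $\vpi_x$ be the class of all triples $\ang{\al,p,e}$ with
$\ang{p,e}\in\vpi_x^\al$, and let $\vpi_x\res\gamma$ be its part with
$\al<\gamma$. By Lemma~\ref{abs}, the definitions of $\vpi_x^\al$ and
$\vpi_x\res\gamma$ are absolute.

\begin{lemma}\label{inv}
In the universe and in each of its set generic extensions,
\[
x\E y\ \Longrightarrow\ \vpi_x^\al=\vpi_y^\al\ \Longrightarrow\
\rho_{xy}(\Lambda)\ge\al .
\]
\end{lemma}

\begin{proof}
The first implication holds because $\E$ is still an equivalence relation
after $g$ is adjoined. If $\vpi_x^\al=\vpi_y^\al$, then in the extension
by $g$ the points $x,y$ lie in the same sets $[W_e^{z,w_g}]_{\E}$. Every
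invariant $\Delta^1_1[z,w_g]$ set is among these, so
$x\oE^{z,w_g}y$. By $(*)$ we have $\ang{x,y}\notin\mathsf R_{w_g}$.
\end{proof}

\subsection{Approximate representatives}

\begin{lemma}\label{appr}
To each real $x$ and infinite ordinal $\al$ one can assign an
$\al^{<\om}$-term $\tau_x^\al$ so that:
\begin{enumerate}
\item $\tau_x^\al$ belongs to $\rL[z,\vpi_x^\al]$ and is defined there
from $z,\al,\vpi_x^\al$ by a fixed formula;
\item it is forced that the real $y=\tau_x^\al$ satisfies
$\rho_{xy}(\Lambda)\ge\al$;
\item if $\la$ is an uncountable regular cardinal of $\rL[z\oplus x]$,
then the map $\al\mapsto\tau_x^\al$, $\om\le\al<\la$, is definable in
$\rL_\la[z\oplus x]$ from $z\oplus x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\psi=\vpi_x^\al$, and let $g$ be $\al^{<\om}$-generic over $\rV$. The
statement ``there is a real $y$ with $\vpi_y^\al=\psi$'' is true in
$\rV[g]$, as $x$ shows. Its parameters $z,\al,\psi$ are hereditarily
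countable in $\rL[z,\psi][g]$. It is $\Sigma_1$ over $\HC$, hence
$\Sigma^1_2$ in a real of that model which codes the parameters. So it is
true in $\rL[z,\psi][g]$ by Shoenfield's theorem.

Since $g$ was arbitrary, $\rL[z,\psi]$ contains a term $\tau$ for which
$\vpi_\tau^\al=\psi$ is forced. By Lemma~\ref{abs}, this property of
$\tau$ is absolute. Let $\tau_x^\al$ be the least such term in the
canonical wellordering of $\rL[z,\psi]$. Item 1 is clear, and item 2
follows from Lemma~\ref{inv} in $\rV[g]$.

As for item 3, $\rL_\la[z\oplus x]$ is a model of $\ZFC^-$, so it computes
$\psi$ and the above property correctly. Since $\la>\al$ is a cardinal of
$\rL[z,\psi]$, condensation shows that all $\al^{<\om}$-terms of
$\rL[z,\psi]$ lie in $\rL_\la[z,\psi]$. Hence the least one is also
identified correctly.
\end{proof}

\subsection{The key lemma}

\begin{definition}
A pair $\ang{P,\tau}$ \emph{represents} a real $x$ if $P$ is a forcing
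notion, $\tau$ is a $P$-term, and $P$ forces $\tau\E x$.
\end{definition}

This notion is absolute by Lemma~\ref{abs}. Since $\E$ remains an
equivalence relation in generic extensions, a pair which represents $x$
represents exactly the reals in $[x]_{\E}$.

\begin{lemma}\label{key}
Let $d=\ang{\la,\beta,\ang{Z_n,\sg_n}_{n\in\om}}$ be a descent for
$z\oplus x$. Then every inner model of $\ZFC$ which contains $z$, $d$, and
$\vpi_x\res\la$ contains a pair representing $x$.
\end{lemma}

\begin{proof}
By (d2) the maps $\sg_n$ are strictly increasing. Let $I$ be the direct
limit of the linear orders $Z_n$ under these maps. Thus we have increasing
maps $\iota_n:Z_n\to I$ with $\iota_n=\iota_{n+1}\circ\sg_n$, whose ranges
cover $I$. Put $b_n=\iota_n(\beta)$. By (d1),
\[
b_{n+1}=\iota_{n+1}(\beta)<\iota_{n+1}(\sg_n(\beta))=b_n .
\]
Let $\al_m=\iota_m^{-1}(b_0)$. Then $\beta\le\al_m<\la$ and
$\al_{m+1}=\sg_m(\al_m)$.

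Let $P$ be the set of finite sequences of elements of $I$ below $b_0$,
ordered by extension. For $p\in P$, $j\in I$, and sufficiently large $m$,
write $p^m$ and $j^m$ for their preimages under $\iota_m$. Then
$p^m\in\al_m^{<\om}$. For $n\in\om$, $i<2$, and $s\in\om^{<\om}$ define
\begin{align*}
\ang{p,n,i}\in\tau&\iff\ang{p^m,n,i}\in\tau_x^{\al_m},\\
F(p,s,j)&\iff p^m\text{ forces in }\al_m^{<\om}\text{ that }
\rho_{xy}(s)\ge j^m\text{ for }y=\tau_x^{\al_m}.
\end{align*}
Fix $n,i,s$ and the length of $p$. By Lemmas \ref{abs} and \ref{appr}(3),
each right-hand side is then expressed in $\rL_\la[z\oplus x]$ by a
formula about $z\oplus x$, $\al_m$, $j^m$, and the entries of $p^m$. By
(d2), it does not depend on $m$.

By Lemma~\ref{appr}(1), the pair $\ang{P,\tau}$ belongs to any inner model
as in the statement. The relation $F$ need not belong to it; we use $F$
only to verify that $\ang{P,\tau}$ represents $x$. We claim:
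\begin{itemize}
\item[(f1)] $\tau$ is a $P$-term;
\item[(f2)] $F(\Lambda,\Lambda,b_0)$ holds, and $F(p,s,j)$ implies
$F(q,s,j)$ for $q\supseteq p$;
\item[(f3)] if $F(p,s,j)$, $t\in2^{|s|}$, and $\ang{p,n,t(n)}\in\tau$ for
all $n<|s|$, then $\ang{x\res|s|,t,s}\in T$;
\item[(f4)] if $F(p,s,j)$ and $l<j$ in $I$, then $F(q,s\we k,l)$ for some
$q\supseteq p$ and $k\in\om$.
\end{itemize}
Items (f2) and (f3), and openness and disjointness in (f1), are read off at
any sufficiently large stage $m$, using Lemma~\ref{appr}(2) for
$F(\Lambda,\Lambda,b_0)$.

\emph{We check {\rm(f4)}.} Choose $m$ such that $j$, $l$, and the entries
of $p$ lie in $\ran\iota_m$. Since $l^{m+1}<j^{m+1}$, the definition of
rank gives a condition $r\supseteq p^{m+1}$ in $\al_{m+1}^{<\om}$ and a
number $k$ such that $r$ forces $\rho_{xy}(s\we k)\ge l^{m+1}$ for
$y=\tau_x^{\al_{m+1}}$. For this $k$, take the least such $r$ in the
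canonical wellordering. It is definable in $\rL_\la[z\oplus x]$ from
$z\oplus x$, $\al_{m+1}$, $l^{m+1}$, and the entries of $p^{m+1}$. All
these ordinals belong to $\ran\sg_m$. By (d3) the entries of $r$ belong to
$Z_{m+1}$, so $q=\iota_{m+1}\circ r$ is as required.

Density in (f1) is proved in the same way, by taking the least
$r\supseteq p^{m+1}$ with $\ang{r,n,i}\in\tau_x^{\al_{m+1}}$ for some
$i$.

Now let $G\sq P$ be generic over $\rV$, and let $y=\tau[G]$. Start with
$p_0=s_0=\Lambda$. Suppose that $p_n\in G$ and $F(p_n,s_n,b_n)$. By (f2)
and (f4), the conditions $q$ with $\exists k\,F(q,s_n\we k,b_{n+1})$ are
dense below $p_n$. So there are $p_{n+1}\in G$ and $s_{n+1}=s_n\we k$ with
$F(p_{n+1},s_{n+1},b_{n+1})$.

Extend $p_n$ within $G$ to a condition which fixes $y\res n$. By (f2) and
(f3) we obtain $s_n\in T_{xy}$. Thus $\bigcup_ns_n$ is an infinite branch
of $T_{xy}$, and $x\E y$.
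\end{proof}

\subsection{The reduction}

Let $A$ be as in Theorem~\ref{class}. Put
$M_x(\gamma)=\rL_\gamma[z,A,\vpi_x]$, the $\gamma$-th level of the
hierarchy built with three predicates. This level and its canonical
wellordering depend only on $\gamma$, $z$, $A\cap\gamma$, and
$\vpi_x\res\gamma$.

\begin{lemma}\label{ctbl}
Every real $x$ is represented by a pair in $M_x(\om_1)$.
\end{lemma}

\begin{proof}
There is a descent for $z\oplus x$ in $\rL[A]$. By Lemma~\ref{key}, some
level $M_x(\theta)$ contains a pair $c$ representing $x$. Take a countable
$N\prec H_\chi$, with $\chi$ large and regular, which contains
$z,x,A,\theta,c$. Put $\delta=N\cap\om_1$.

The transitive collapse of $N$ fixes $z$ and $x$. It sends $A$ to
$A\cap\delta$, $\theta$ to a countable ordinal $\bar\theta$, and $c$ to a
pair $\bar c$. By absoluteness it sends $\vpi_x\res\theta$ to
$\vpi_x\res\bar\theta$, and $\bar c$ represents $x$. Moreover
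\[
\bar c\in\rL_{\bar\theta}[z,\,A\cap\delta,\,\vpi_x\res\bar\theta].
\]
The last set is included in $M_x(\om_1)$, because $M_x(\om_1)$ is a
transitive model of $\ZFC^-$ which contains $\bar\theta$ and the three
displayed parameters.
\end{proof}

Let $\gamma_x<\om_1$ be least such that $M_x(\gamma_x)$ contains a pair
representing $x$. Let $\xi_x<\om_1$ be the position of the first such pair
in the canonical wellordering of $M_x(\gamma_x)$. Put
\[
U(x)=\ang{\gamma_x,\ \xi_x,\ \vpi_x\res\gamma_x}.
\]

If $x\E y$, then $\vpi_x=\vpi_y$ by Lemma~\ref{inv}, and the same pairs
represent $x$ and $y$. So $U(x)=U(y)$. Conversely, if $U(x)=U(y)$, then
$M_x(\gamma_x)$ and $M_y(\gamma_y)$ coincide as wellordered sets. Their
element in position $\xi_x=\xi_y$ represents both $x$ and $y$, so $x\E y$.

The map $\gamma\mapsto A\cap\gamma$ is $\Delta_1$ in $\ang{\HC;\in,A}$.
The other ingredients of $U$ are $\vpi_x\res\gamma$, the relatively
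constructible levels with their wellorderings, and the notion of
representation. They are absolute, hence $\Delta_1$ with parameter $z$.
Minimality of $\gamma_x$ and $\xi_x$ is expressed by bounded quantifiers.
Therefore $U$ is $\Delta_1$ in $\ang{\HC;\in,A}$ with parameter $z$.

Finally, $U(x)$ amounts to two countable ordinals and a countable set of
finite sequences of countable ordinals. G\"odel pairing codes such objects
by elements of $2^{<\om_1}$, injectively and in a $\Delta_1$ way. This
gives $(\mathrm I_A)$ and ends the proof of Theorem~\ref{class}. \qed

\section{One descent for all reals}\label{cov}

It remains to prove Theorem~\ref{exist}. We use Jensen's covering lemma
\cite{dj}, in its standard relativization to a real (see also
\cite[Chapter 11]{sch}):
\begin{quote}
\emph{If $z_0$ is a real and $z_0^\#$ does not exist, then every set $X$
of ordinals is included in a set of ordinals $Y\in\rL[z_0]$ with
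$|Y|\le|X|+\aleph_1$.}
\end{quote}
It is applied twice: first to build a descent out of elements of
$\rL[z_0]$, and then to code the sequence of these elements. The counting
argument in the first step is in the spirit of the classical proof that
wellorderings are not definable in infinitary logic \cite{le}.

\subsection{The construction}

Fix $z_0$ and $Q$. Put $\nu=2^{|Q|+\aleph_0}$ and $\la=(2^\nu)^+$. There
are at most $\nu$ $Q$-terms, and $\la$ remains regular after forcing with
$Q$. Call a set $Z\sq\la$ \emph{small} if $Z\in\rL[z_0]$ and $|Z|\le\nu$,
where cardinality is computed in $\rV$.

Let $Z$ be small, let $\zeta\in Z$, and let $f_Z$ be the increasing
enumeration of $Z$. The \emph{type} of $\ang{Z,\zeta}$ consists of the
order type of $Z$, the ordinal $f_Z^{-1}(\zeta)$, and the set of all
tuples $\ang{q,\tau,\Phi,\eta_1,\dots,\eta_k}$ such that $q\in Q$, $\tau$
is a $Q$-term, $\Phi$ is an $\in$-formula, and
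\[
q\text{ forces }\ \rL_\la[\tau]\models
\Phi(\tau,f_Z(\eta_1),\dots,f_Z(\eta_k)).
\]
There are at most $2^\nu$ types.

\begin{lemma}\label{shift}
There is an infinite $\beta<\la$ such that, for every small $Z$ containing
$\beta$, some pair $\ang{Z',\zeta}$ with $Z'$ small and $\zeta>\beta$ has
the same type as $\ang{Z,\beta}$.
\end{lemma}

\begin{proof}
Call a type \emph{bounded} if the ordinals $\zeta$ occurring in pairs
$\ang{Z,\zeta}$ of that type are bounded in $\la$. Since $\la$ is regular
and greater than $2^\nu$, one infinite $\beta<\la$ strictly exceeds all
these ordinals for all bounded types. Then no pair $\ang{Z,\beta}$ has a
bounded type.
\end{proof}

Take the least such $\beta$ and put $Z_0=\{\beta\}$. Given a small set
$Z_n$ containing $\beta$, choose $\ang{Z',\zeta}$ by Lemma~\ref{shift}, and
let $\sg_n$ be the increasing bijection of $Z_n$ onto $Z'$. Both sets are
in $\rL[z_0]$, so $\sg_n\in\rL[z_0]$. Also $\sg_n(\beta)=\zeta>\beta$.

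Let $X$ be the set of all $\xi<\la$ such that, for some $q\in Q$, some
$Q$-term $\tau$, some formula $\Phi$, and some tuple $\vec\eta$ from $Z'$,
the condition $q$ forces that $\xi$ is the unique solution of
$\Phi(\tau,\vec\eta,\cdot)$ in $\rL_\la[\tau]$. Each choice of
$q,\tau,\Phi,\vec\eta$ gives at most one $\xi$, so $|X|\le\nu$. Clearly
$Z'\sq X$. By the covering lemma there is a small set
$Z_{n+1}\supseteq X\cup\{\beta\}$. At every step we make the least choice
in the canonical wellordering of $\rL[z_0]$.

The system $d=\ang{\la,\beta,\ang{Z_n,\sg_n}_{n\in\om}}$ is ordinal
definable from $z_0$ and $Q$, and it satisfies (d1). Let $a=\tau[G]$ be
any real in a $Q$-generic extension. Then $\la$ is regular in $\rL[a]$.
Equality of types gives (d2), and the choice of $Z_{n+1}$ gives (d3). So
$d$ is a descent for $a$.

\subsection{The parameter}

Each pair $\ang{Z_n,\sg_n}$ belongs to $\rL[z_0]$; let $\eta_n$ be its
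position in the canonical wellordering. Let $S_0$ be the set of G\"odel
codes of the pairs $\ang{n,\eta_n}$, and put $W=\rL[z_0,S_0]$. Then
$d\in W$, and $S_0$ is countable in $W$. Since being $z_0^\#$ is absolute
for inner models, $z_0$ has no sharp in $W$ either.

Apply the covering lemma \emph{inside $W$}. We obtain a set of ordinals
$Y\in\rL[z_0]$ with $S_0\sq Y$, whose order type $\gamma$ is less than
$\om_2^W\le\om_2$. Let $S_1\sq\gamma$ be the preimage of $S_0$ under the
increasing enumeration of $Y$. Then $W=\rL[z_0,S_1]$. The set
\[
S=\{n:z_0(n)=1\}\cup\{\om+\xi:\xi\in S_1\}
\]
is a countable subset of $\om_2$, and $\rL[S]=W$.

In $W$ take an injection $f:\om+\gamma\to\om_1^W$. Let $A\sq\om_1^W$ code
the set $f[S]$ together with the wellordering
$\{\ang{f(\xi),f(\eta)}:\xi<\eta<\om+\gamma\}$. Then $A\in W$ and
$S\in\rL[A]$, so $\rL[A]=\rL[S]$. If $Y$ and $f$ are chosen least in the
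canonical wellordering of $\rL[z_0,S_0]$, then $S$ and $A$ are ordinal
definable from $z_0$ and $Q$.

This proves Theorem~\ref{exist}, and with it Theorems \ref{main} and
\ref{exact}. \qed

\end{document}
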